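\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\cov}{\operatorname{cov}}
\newcommand{\bR}{\mathbf{R}}

\title{On the correlation coefficient $\rho^*$, its extreme values and its orthogonal decomposition: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The correlation coefficient $\rho^*$ of Bergsma (2006) lies between zero and one, and these two values characterize independence and linear dependence. Bergsma's theorem does not require the variables to have means, whereas the usual proofs for the equivalent distance correlation do. We give a short and complete proof under the original hypotheses. Its main step is an inequality, obtained from Fatou's lemma, which replaces the customary integral identity and needs no integrability assumption. Characteristic functions, vector-valued integrals and tensor products are not used. The order statistic formula for the marginal terms and the orthogonal decomposition of $\rho^*$ follow in a few further lines.

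\medskip\noindent
{\em AMS subject classification.} Primary 62H20.\\
{\em Key words and phrases.} Distance correlation, independence, positive kernel, heavy tails, orthogonal decomposition.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}

We give a short proof that the coefficient $\rho^*$ vanishes exactly under independence and equals one exactly under a linear relation. We begin with its definition, due to Bergsma (2006). For $Z_1$ and $Z_2$ iid with distribution function $F$, let
\begin{equation}\label{hdef}
h_F(z_1,z_2)=-\tfrac12E\bigl(|z_1-z_2|-|z_1-Z_2|-|Z_1-z_2|+|Z_1-Z_2|\bigr).
\end{equation}
One says that $h_F$ {\em exists} if this expectation is finite for at least one pair $(z_1,z_2)$. If $X$ and $Y$ have distribution functions $F_1$ and $F_2$, and $(X_1,Y_1)$ and $(X_2,Y_2)$ are independent copies of $(X,Y)$, then
\begin{equation}\label{kdef}
\kappa(X,Y)=Eh_{F_1}(X_1,X_2)h_{F_2}(Y_1,Y_2),\qquad
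\rho^*(X,Y)=\frac{\kappa(X,Y)}{\sqrt{\kappa(X,X)\kappa(Y,Y)}}.
\end{equation}
When the means exist, $4\kappa$ and $\rho^*$ are the squares of the distance covariance and the distance correlation of Sz\'ekely, Rizzo and Bakirov (2007).

Bergsma's main theorem says that $\kappa\ge0$, with equality only under independence, as soon as the two kernels exist. This hypothesis admits tails much heavier than those of the Cauchy distribution. The familiar route is to identify $\kappa$ with the integral of a square, and the difficulty is that the hypothesis is too weak to justify the interchange of integrals. However, the identity is more than the theorem needs. It is enough to have
\begin{equation}\label{key}
\kappa(X,Y)\ \ge\ \iint\bigl[P(X\le s,Y\le t)-F_1(s)F_2(t)\bigr]^2\,ds\,dt,
\end{equation}
and this follows from Fatou's lemma with no tail estimates.

The paper has two further sections. In Section~\ref{sec2} we write $h_F$ as an inner product and prove an inequality for kernels of that form. In Section~\ref{sec3} we deduce all five parts of Bergsma's Theorem~2, the bounds for $\rho^*$ (his Corollary~2), and the orthogonal decomposition (his Theorem~3). None of his lemmas is assumed.

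Several ingredients come from earlier work. The representation of $h_F$ by indicator functions and the integral in~(\ref{key}) are Bergsma's, as are the immediate arguments for Parts~1 and~4 of Theorem~\ref{main}. Under finite first moments, Sz\'ekely et al.\ (2007) characterized independence by means of characteristic functions and a singular integral; Edelmann, Terzer and Richards (2021) give an elementary account of that approach. Lyons (2013), also under finite first moments, used barycenters in a tensor product of Hilbert spaces. In the case $\rho^*=1$ we borrow from his Proposition~2.5 the idea of passing to the support and then to the diagonal. The closest work beyond first moments is that of Janson (2019), who treats variables in Hilbert spaces using Gaussian analogues of characteristic functions and vector-valued integrals. To our recollection, a Hilbert space form of the truncation in Lemma~\ref{lem2} occurs in his appendix on such integrals, and we claim no priority for that device. Our contribution is the short scalar proof of the whole theorem that results from using only the inequality~(\ref{key}).

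Our conventions are these. Distribution functions are right continuous and otherwise arbitrary. The variables $Z,Z_1,Z_2,\ldots$ are iid with distribution function $F$. Norms and inner products refer to $L_2$ of Lebesgue measure. We call $X$ and $Y$ {\em linearly related} if $\alpha X+\beta Y$ is a.s.\ constant for some $(\alpha,\beta)\ne(0,0)$. If the product in~(\ref{kdef}) is not integrable we put $\kappa=\infty$. We shall see that its expectation is never $-\infty$, so this agrees with~(\ref{kdef}) whenever that expectation is defined.

\section{Properties of the kernel function $h_F$}\label{sec2}

Two lemmas are needed. Section~\ref{sec2.1} expresses $h_F$ as an inner product, and Section~\ref{sec2.2} bounds the mean of any such kernel from below.

\subsection{Representation of $h_F$ as an inner product}\label{sec2.1}

Let $\gamma_z$ be the indicator function of $[z,\infty)$, and let $\varphi_z=\gamma_z-F$. Note that
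\begin{equation}\label{dist}
\|\varphi_z-\varphi_{z'}\|^2=\|\gamma_z-\gamma_{z'}\|^2=|z-z'|.
\end{equation}

\begin{lemma}\label{lem1}
Suppose $h_F$ exists. Then every $\varphi_z$ is square integrable, and
\[
h_F(z_1,z_2)=\langle\varphi_{z_1},\varphi_{z_2}\rangle\qquad\text{for all }z_1,z_2.
\]
Moreover, $h_F(Z_1,Z_2)$ is integrable with mean zero.
\end{lemma}

\begin{proof}
By~(\ref{dist}) and expansion of the squares, the quantity averaged in~(\ref{hdef}), including the factor $-\frac12$, equals
\[
\int[\gamma_{z_1}(w)-\gamma_{Z_1}(w)]\,[\gamma_{z_2}(w)-\gamma_{Z_2}(w)]\,dw.
\]
For fixed $z$ and $w$, the variable $\gamma_z(w)-\gamma_Z(w)$ has mean $\varphi_z(w)$ and does not change sign, so its mean absolute value is $|\varphi_z(w)|$.

Moving $(z_1,z_2)$ to $(0,0)$ changes the quantity averaged in~(\ref{hdef}) by at most $|z_1|+|z_2|$, so $h_F(0,0)$ is finite. At $(0,0)$ the integrand above is nonnegative, and Tonelli's theorem gives $\|\varphi_0\|^2=h_F(0,0)<\infty$. By~(\ref{dist}), every $\varphi_z$ is then square integrable. Hence $\int|\varphi_{z_1}\varphi_{z_2}|<\infty$, and Fubini's theorem gives the representation.

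Finally, $E|\varphi_Z(w)|=2F(w)[1-F(w)]\le2|\varphi_0(w)|$ is square integrable in $w$. So Fubini's theorem also gives $Eh_F(Z_1,Z_2)=\int[E\varphi_Z(w)]^2dw=0$.
\end{proof}

The lemma and~(\ref{dist}) show that $h_F$ is continuous, and that distances can be recovered from it:
\begin{equation}\label{recover}
h_F(z,z)+h_F(z',z')-2h_F(z,z')=|z-z'|.
\end{equation}

\subsection{An inequality for inner product kernels}\label{sec2.2}

We write $K^+$ and $K^-$ for the positive and negative parts of a random variable $K$.

\begin{lemma}\label{lem2}
Let $V,V_1,V_2$ be iid random vectors. Let $f(v,w)$ be a Borel function which is square integrable in $w\in\bR^d$ for each $v$, and such that $m(w)=Ef(V,w)$ exists and is finite for each $w$. Put $K=\int f(V_1,w)f(V_2,w)\,dw$. Then:
\begin{enumerate}
\item If $\int[E|f(V,w)|]^2dw<\infty$, then $K$ is integrable and $EK=\int m^2$.
\item In every case, $EK^+\ge EK^-+\int m^2$, infinite values being allowed.
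\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is Fubini's theorem.

Part 2: Replace $f(v,\cdot)$ by zero for those $v$ with $\|f(v,\cdot)\|>n$, and denote the resulting objects by $f_n$, $K_n$ and $m_n$. By the Cauchy--Schwarz inequality, $E\int|f_n(V_1,w)f_n(V_2,w)|\,dw\le n^2$. Thus Part~1 applies to $f_n$, and
\[
EK_n^+=EK_n^-+\int m_n^2.
\]
As $n\to\infty$ we have $K_n^+\uparrow K^+$ and $K_n^-\uparrow K^-$, while $m_n\to m$ pointwise by dominated convergence. Monotone convergence and Fatou's lemma give the result.
\end{proof}

\section{Properties of $\kappa$ and $\rho^*$}\label{sec3}

The main theorem is stated and proved in Section~\ref{sec3.1}, and the orthogonal decomposition in Section~\ref{sec3.2}. Section~\ref{sec3.3} compares the argument with earlier ones.

\subsection{Key properties of $\kappa$ and $\rho^*$}\label{sec3.1}

Let $Z_{1:4}\le\cdots\le Z_{4:4}$ be the order statistics of $Z_1,\ldots,Z_4$.

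\begin{theorem}[Bergsma, 2006]\label{main}
Assume that the kernels $h_{F_1}$, $h_{F_2}$ and $h_F$ exist. Then:
\begin{enumerate}
\item $\kappa(aX+b,cY+d)=|ac|\,\kappa(X,Y)$ for all constants $a,b,c,d$, where $0\cdot\infty=0$. If $ac\ne0$, the same substitution leaves $\rho^*$ unchanged whenever it is defined.
\item $\kappa(X,Y)$ is nonnegative, and it is zero iff $X$ and $Y$ are independent.
\item When $\kappa(X,X)$ and $\kappa(Y,Y)$ are finite, $\kappa(X,Y)\le\sqrt{\kappa(X,X)\kappa(Y,Y)}$, and the two sides are equal iff $X$ and $Y$ are linearly related.
\item If $X$ and $Y$ each take exactly two values, at distances $\delta_1$ and $\delta_2$ respectively, then $\kappa(X,Y)=\cov(X,Y)^2/(\delta_1\delta_2)$, and $\rho^*$ is the square of the ordinary correlation $\rho$.
\item $\kappa(Z,Z)=\frac16E(Z_{3:4}-Z_{2:4})^2$, whether finite or not.
\end{enumerate}
\end{theorem}

The original statement has $ac$ in place of $|ac|$ in Part~1, and tacitly takes $\delta_1=\delta_2=1$ in Part~4. By Part~2, $\kappa(X,X)>0$ unless $X$ is a.s.\ constant. Parts~2 and~3 therefore give:

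\begin{corollary}\label{cor}
Let $X$ and $Y$ be nonconstant, with $\kappa(X,X)$ and $\kappa(Y,Y)$ finite. Then $\rho^*(X,Y)\in[0,1]$. The value $0$ is taken iff $X$ and $Y$ are independent, and the value $1$ iff $Y=aX+b$ a.s.\ for some $a\ne0$ and $b$.
\end{corollary}

The corollary covers all nonconstant variables with finite means. Indeed, Lemma~\ref{lem1} gives $h_F(z_1,z_2)^2\le\|\varphi_{z_1}\|^2\|\varphi_{z_2}\|^2$, and $E\|\varphi_Z\|^2=\int F(1-F)\le E|Z|$.

\begin{proof}[Proof of Theorem~\ref{main}]
Write $H_1=h_{F_1}(X_1,X_2)$ and $H_2=h_{F_2}(Y_1,Y_2)$.

\medskip\noindent
Part 1: By~(\ref{hdef}), replacing $X$ by $aX+b$ multiplies $H_1$ by $|a|$. The same holds for $Y$.

\medskip\noindent
Part 2: If $X$ and $Y$ are independent, then so are $H_1$ and $H_2$. Both are integrable with mean zero by Lemma~\ref{lem1}, so $\kappa=0$.

For arbitrary $(X,Y)$, apply Lemma~\ref{lem2} with $V=(X,Y)$ and
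\begin{equation}\label{fdef}
f\bigl((x,y),(s,t)\bigr)=[\gamma_x(s)-F_1(s)]\,[\gamma_y(t)-F_2(t)].
\end{equation}
Here $K=H_1H_2$ by Lemma~\ref{lem1}, and
\[
m(s,t)=P(X\le s,Y\le t)-F_1(s)F_2(t).
\]
Since $EK^+\ge EK^-+\iint m^2$, the expectation of $K$ cannot be $-\infty$, and~(\ref{key}) holds. In particular $\kappa\ge0$. If $\kappa=0$, then $m=0$ almost everywhere. But $m$ is jointly right continuous, so it vanishes everywhere, which is independence.

\medskip\noindent
Part 3: The bound is the Cauchy--Schwarz inequality for $H_1$ and $H_2$. Equality holds iff $\alpha H_1=\beta H_2$ a.s.\ for some $\alpha,\beta\ge0$, not both zero. By the proof of Part~1, this is the case if $X$ and $Y$ are linearly related.

Conversely, suppose $\alpha H_1=\beta H_2$ a.s., and let $S$ be the support of $(X,Y)$. The two copies of $(X,Y)$ have joint support $S\times S$ and the kernels are continuous, so $\alpha h_{F_1}(x,x')=\beta h_{F_2}(y,y')$ for all $(x,y)$ and $(x',y')$ in $S$, equal or not. By~(\ref{recover}),
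\[
\alpha|x-x'|=\beta|y-y'|.
\]
Thus any two points of $S$ have the same value of $u=\alpha x-\beta y$ or the same value of $v=\alpha x+\beta y$. If $u$ is not constant on $S$, take two points where it differs; they have a common value of $v$. Every point of $S$ differs in $u$ from one of these two, and so has that value of $v$. Hence $u$ or $v$ is constant on $S$.

\medskip\noindent
Part 4: By Part~1 we may take the values to be $0$ and $1$. The distances in~(\ref{hdef}) then equal their squares, so $H_1=(X_1-EX)(X_2-EX)$, and likewise for $H_2$. Thus $\kappa=\cov(X,Y)^2$ and $\rho^*=\rho^2$.

\medskip\noindent
Part 5: Take $X=Y=Z$ in~(\ref{fdef}). For $s\le t$ put $p=F(s)$ and $q=1-F(t)$, so that $m(s,t)=m(t,s)=pq$. The event that both $s$ and $t$ lie in $[Z_{2:4},Z_{3:4})$ has probability $6p^2q^2$. Integrating over the plane gives
\[
E(Z_{3:4}-Z_{2:4})^2=6\iint m^2.
\]
If this is infinite, so is $\kappa(Z,Z)$, by~(\ref{key}). Otherwise, note that $|f|$ is at most $q$ when $Z\le s$, at most $p$ when $Z>t$, and equal to $pq$ in between. Hence $E|f|\le3m$, and Part~1 of Lemma~\ref{lem2} gives $\kappa(Z,Z)=\iint m^2$.
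\end{proof}

The following example is not needed for the proof. It shows that the hypotheses of the theorem do not allow a direct use of Fubini's theorem, and that some convention about $\kappa$ is unavoidable.

\begin{example}\label{ex}
Let $P(X>x)=x^{-2/3}$ for $x\ge1$, and let $Y=\varepsilon X$ with $\varepsilon$ an independent fair sign. Both kernels exist, since $h_{F_1}(0,0)=4$ and $h_{F_2}(0,0)=2$. With $M(x)=3x^{1/3}-2$, Lemma~\ref{lem1} gives, for $x,x'\ge1$,
\begin{align*}
h_{F_1}(x,x')&=\min(x,x')+4-M(x)-M(x'),\\
h_{F_2}(x,-x')&=2-\tfrac12[M(x)+M(x')].
\end{align*}
For $r\ge1$, the event that $X_1,X_2\in(r,2r]$ and $Y_1Y_2<0$ has probability a constant times $r^{-4/3}$. On it, $H_1H_2\le-r^{4/3}$ if $r$ is large. Summing over $r=2^j$ shows that $E(H_1H_2)^-=\infty$. By Lemma~\ref{lem2}, $E(H_1H_2)^+=\infty$ too.
\end{example}

\subsection{Orthogonal decomposition}\label{sec3.2}

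Let $\kappa(X,X)$ and $\kappa(Y,Y)$ be finite. We use the Hilbert--Schmidt expansion theorem (Riesz and Sz.-Nagy, 1955): a symmetric square integrable kernel is the mean square sum of the terms $\lambda_kg_k(z_1)g_k(z_2)$, where the $\lambda_k$ are its nonzero eigenvalues and the $g_k$ are corresponding orthonormal eigenfunctions. Thus, with $H_1$ and $H_2$ as above,
\begin{equation}\label{spec}
H_1=\sum_k\lambda_kg_{1k}(X_1)g_{1k}(X_2),\qquad
H_2=\sum_l\mu_lg_{2l}(Y_1)g_{2l}(Y_2).
\end{equation}

\begin{theorem}[Bergsma, 2006]\label{orth}
In~(\ref{spec}), all $\lambda_k$ and $\mu_l$ are positive. With $\rho_{kl}=\rho[g_{1k}(X),g_{2l}(Y)]$,
\[
\kappa(X,Y)=\sum_{k,l}\lambda_k\mu_l\,\rho_{kl}^2,
\]
and for nonconstant $X$ and $Y$, dividing this sum by $(\sum\lambda_k^2\sum\mu_l^2)^{1/2}$ gives $\rho^*(X,Y)$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem2} with $f(x,s)=g_{1k}(x)[\gamma_x(s)-F_1(s)]$ shows that $\lambda_k=Eg_{1k}(X_1)g_{1k}(X_2)H_1$ is nonnegative, hence positive. Since $0=EH_1=\sum\lambda_k[Eg_{1k}(X)]^2$, each $g_{1k}(X)$ has mean zero and variance one. The same holds for $Y$, so $\rho_{kl}=Eg_{1k}(X)g_{2l}(Y)$. Expectations of products are continuous under mean square convergence, so we may multiply the two series in~(\ref{spec}) and take expectations term by term. This gives the formula for $\kappa(X,Y)$. Taking $Y=X$ gives $\kappa(X,X)=\sum\lambda_k^2$, and similarly $\kappa(Y,Y)=\sum\mu_l^2$.
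\end{proof}

\subsection{Discussion}\label{sec3.3}

The proof of Theorem~\ref{main} rests on the Cauchy--Schwarz inequality and the basic theorems of Lebesgue integration. Bergsma's argument uses a four-quadrant analysis at atoms, the distributions of order statistics for the linear case, and a sixteen-term expansion for Part~5. All three are absent here. Two gaps in that argument are also closed: the interchange of integrals in Part~2, which Example~\ref{ex} shows can fail, and the end of Part~3, where an almost sure relation is inferred from a relation between marginal distributions.

For variables with finite means, Part~1 of Lemma~\ref{lem2} is enough. In that special case our argument is a streamlined combination of Bergsma's integral with Lyons's use of the support, and the saving is modest. The main saving is at full strength, where removing the moment assumption costs only the few lines of Part~2 of Lemma~\ref{lem2}.

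\begin{thebibliography}{9}

\bibitem{b06}
Bergsma, W. (2006). A new correlation coefficient, its orthogonal decomposition and associated tests of independence. arXiv:math/0604627.

\bibitem{etr21}
Edelmann, D., Terzer, T. and Richards, D. (2021). A basic treatment of the distance covariance. {\em Sankhy\=a B}, 83. arXiv:2206.10135.

\bibitem{j19}
Janson, S. (2019). On distance covariance in metric and Hilbert spaces. arXiv:1910.13358.

\bibitem{l13}
Lyons, R. (2013). Distance covariance in metric spaces. {\em Annals of Probability}, 41, 3284--3305. Errata: 46 (2018), 2400--2405, and 49 (2021), 2668--2670.

\bibitem{rn55}
Riesz, F. and Sz.-Nagy, B. (1955). {\em Functional Analysis}. New York: Ungar.

\bibitem{srb07}
Sz\'ekely, G. J., Rizzo, M. L. and Bakirov, N. K. (2007). Measuring and testing dependence by correlation of distances. {\em Annals of Statistics}, 35, 2769--2794.

\end{thebibliography}

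\end{document}
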